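# A short proof of the Riemann–Hilbert representation for the periodic Camassa–Holm equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boutet de Monvel, Karpenko, Shepelsky and Zielinski represent the solution of the periodic Camassa–Holm equation through a Riemann–Hilbert problem whose data depend only on the initial value. We prove their theorem by writing down the solution of that problem: it is the fundamental matrix of the Lax pair times an explicit factor. The proof is self-contained, gives solvability at every time, and does not need their genericity and finite-gap assumptions.

## 1. Introduction

We consider the periodic problem for the Camassa–Holm equation [3] in the form

$$
(\sqrt w)_t+(u\sqrt w)_x=0,\quad w=1+u-u_{xx}>0,\quad u(x+L,t)=u(x,t),\quad u(x,0)=u_0(x).\tag{1}
$$

Throughout, $u_0\in H^3(\mathbb R/L\mathbb Z)$ is real. As in [1], we assume that $w_0=1+u_0-u_0''$ is positive and $w_0(0)=1$. A *solution* has $u,u_x,u_{xx}$ continuous on $\mathbb R\times[0,\infty)$ and satisfies (1) in distributions. It will be classical when $u_0\in C^3$.

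**Known results.** Constantin and Escher [4] proved global existence for periodic data whose momentum has one sign. Fokas and Lenells [6] (see also [5]) reduced the periodic nonlinear Schrödinger equation to a Riemann–Hilbert (RH) problem determined by the initial data. Boutet de Monvel, Karpenko, Shepelsky and Zielinski [1] found such a problem for (1). Their main result [1, Proposition 6.1] concerns generic finite-gap data. It says that the solution of the RH problem, if it exists, yields a solution of (1) in parametric form.

Their proof has three parts:

1. A dressing argument derives the equation from the RH problem.
2. A reduction to inverse scattering on the line verifies the initial value.
3. Two further transformations of the RH problem verify periodicity. They are compared on eight kinds of arcs, at the singular points and at the poles.

Solvability is then argued briefly from global well-posedness and the analytic Fredholm alternative. We know of no other proof. The recent treatment of the short-pulse equation in [8] follows the same three parts.

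**What is new.** We show that the RH problem is solved by

$$M=F\,K\,e^{ikp\sigma_3}.$$

Here $F$ is the fundamental matrix of the Lax pair, $p$ is an explicit phase, and $K$ is an explicit matrix depending only on $k$ and $u_0$. The jump and residue conditions hold by inspection. It remains to examine $k=0$, $i/2$ and $\infty$, and to apply Liouville's theorem once.

This replaces all three parts above. We use no inverse scattering theory, global relation or Fredholm theory. We do not quote global existence either, since Lemma 2 proves it directly. Nongeneric and infinite-gap data are covered by the same argument.

**Borrowed ideas.** Building the solution of an RH problem from the solution of the equation is standard. McLaughlin and Nabelek [9] do this with Floquet solutions for periodic KdV. The triangular factors in $K$ are those used in [1] at $t=0$. The formula $x=y+2\ln f$ below is the periodic analogue of one in [2]. Treating (1) as an ODE in Lagrangian coordinates is well known [10], as are Riccati expansions [7]. Lemma 1 is Weyl's positivity argument. No result of these papers is used in the proof.

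## 2. The RH problem and the theorem

Let $\sigma_1,\sigma_3$ be the usual Pauli matrices. Write $g^*(k)=\overline{g(\bar k)}$, entrywise for matrices, and $A^\sharp=\sigma_1A^*\sigma_1$. Put

$$
\lambda=-k^2-\tfrac14,\qquad \theta=\int_0^L\sqrt{w_0}\,dx,\qquad
E^+(g)=\begin{pmatrix}1&g\\0&1\end{pmatrix},\qquad E^-(g)=\begin{pmatrix}1&0\\g&1\end{pmatrix},
$$

$$
C=\begin{pmatrix}1&1\\-ik&ik\end{pmatrix},\quad
C^{-1}=\frac12\begin{pmatrix}1&i/k\\1&-i/k\end{pmatrix},\quad
Q(q)=C^{-1}q^{\sigma_3}C=\frac12\begin{pmatrix}q+q^{-1}&q-q^{-1}\\q-q^{-1}&q+q^{-1}\end{pmatrix}.\tag{2}
$$

We also use $\mathbf e=(1,-1)^{\mathsf T}$ and $N=\mathbf e\,(1,1)$.

### Spectral data

Let $T_0(\lambda)$ be the matrix taking $(\psi,\psi')(0)$ to $(\psi,\psi')(L)$ for solutions of $\psi''=(\frac14+\lambda w_0)\psi$. The matrix $\Omega=C^{-1}T_0C$ satisfies $\Omega^\sharp=\Omega$ and $\det\Omega=1$. We may therefore define $a,b$ by

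$$
\Omega=\begin{pmatrix}ae^{-ik\theta}&-be^{-ik\theta}\\-b^*e^{ik\theta}&a^*e^{ik\theta}\end{pmatrix},\qquad aa^*-bb^*=1.\tag{3}
$$

The trace $\Delta$ of $\Omega$ is entire and even in $k$. The data are *finite-gap* if $\Delta^2-4$ has finitely many simple zeros, and *generic* if $\lim_{k\to0}ka(k)\ne0$.

Let $\Gamma=\{k\notin\mathbb R:\Delta(k)\in[-2,2]\}$. Off $\mathbb R\cup\Gamma$, let $z(k)$ be the eigenvalue of $\Omega$ with $|z|<1$ in $\mathbb C_+$ and $|z|>1$ in $\mathbb C_-$. Then $z^*=1/z$. Define a meromorphic function $R$ by the first equation below; the second follows by symmetry.

$$
\Omega\binom R1=z\binom R1,\qquad \Omega\binom1{R^*}=z^{-1}\binom1{R^*}.\tag{4}
$$

The next lemma shows in particular that the eigenvectors can be normalized in this way.

**Lemma 1.** *If $k\in\mathbb C_+\setminus i(0,\frac12)$, then $k\notin\Gamma$, $a(k)\neq0$, the values $R(k)$ and $R^*(k)$ are finite, and*

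$$|1+R|,\ |1+R^*|\le 2|k|/|\operatorname{Re}k|.\tag{5}$$

*At $k=i/2$ we have $\Omega=e^{-ikL\sigma_3}$ and $R=R^*=0$.*

*Proof.* Since $\lambda\notin(-\infty,0)$, the convex cone $\Lambda=\{s_1+s_2\lambda:s_1,s_2>0\}$ does not contain $0$. It contains $-ik=(|k|^2+\frac14+\lambda)/(2\operatorname{Im}k)$. Every nonzero solution $\psi$ satisfies

$$
[\psi'\bar\psi]_0^L=\int_0^L\big(|\psi'|^2+\tfrac14|\psi|^2\big)+\lambda\int_0^Lw_0|\psi|^2\in\Lambda.\tag{6}
$$

If $a=0$, some nonzero solution has $\psi'(0)=-ik\psi(0)$ and $\psi'(L)=ik\psi(L)$. The left side of (6) then lies in $-\Lambda$, which is impossible.

For an eigenvector of $T_0$ with eigenvalue $\zeta$, the left side is $(|\zeta|^2-1)\psi'(0)\overline{\psi(0)}$. So $|\zeta|\ne1$, and the eigenvectors for $z^{\pm1}$ are $(1,\mu_\pm)^{\mathsf T}$ with $\mp\mu_\pm\in\Lambda$. Applying $C^{-1}$ gives

$$1+R=\frac{2ik}{ik+\mu_+},\qquad 1+R^*=\frac{2ik}{ik-\mu_-}.$$

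Both denominators lie in $-\Lambda$, so they are nonzero. The imaginary parts of all elements of $\Lambda$ have the same sign, so both denominators have modulus at least $|\operatorname{Re}k|$.

Finally, at $k=i/2$ the equation has the solutions $e^{\mp ikx}$. ∎

We record three consequences.

* $R$ and $R^*$ are rational in $k$, $\sqrt{\Delta^2-4}$ and the entries of $T_0$. So they continue meromorphically from $\mathbb C_+$ across every real $k\neq0$ with $\Delta^2\ne4$. By (5) they are bounded near every real $k\ne0$. Also $|a|\ge1$ on $\mathbb R\setminus\{0\}$, by (3).
* Since $\Delta^2-4$ is even, it has a holomorphic square root near $0$. So $R^*$ continues meromorphically to $0$ from each quadrant of $\mathbb C_+$, and by (5) it has no pole there. In each quadrant we set $\delta=1+R^*(0)$.
* As $k\to0$, $k\Omega$ tends to $(\lim ka)N$. The second equation of (4) then gives $\delta\lim ka=0$. Thus $\delta=0$ for generic data.

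### The problem

Let $D_1$ and $D_2$ be the parts of $\mathbb C_+$ where $|k|>\frac12$ and $|k|<\frac12$. Let $D_0$ be a small disc centred at $i/2$ on whose closure $R,R^*,1/a$ are holomorphic. The contour $\Sigma$ consists of $\mathbb R$, the circle $|k|=\frac12$, and $\partial D_0$ with its mirror image. Set

$$
p=y+\frac t{2\lambda},\quad r=\frac{b^*}a,\quad G=r+e^{-2ik\theta}R^*,\quad G_1=a^2R-ab,\quad H=e^{ik(L-\theta)\sigma_3},
$$

and $J_{\mathbb R}=\begin{pmatrix}1-rr^*&r^*\\-r&1\end{pmatrix}$. On $\Sigma\cap\overline{\mathbb C_+}$ define

$$
J=\begin{cases}
E^-(-(G_1^*)_-)\,J_{\mathbb R}\,E^+((G_1)_+),&k\in\mathbb R,\ |k|>\frac12,\\
E^+(-(G^*)_-)\,J_{\mathbb R}\,E^-(G_+),&k\in\mathbb R,\ |k|<\frac12,\\
E^+(-G_1)E^-(G),&|k|=\frac12,\ k\notin D_0,\\
HE^+(-G_1)E^-(G)H^{-1},&|k|=\frac12,\ k\in D_0,\\
H,&k\in\partial D_0.
\end{cases}
$$

Subscripts $\pm$ here denote boundary values. The $+$ side is above $\mathbb R$, inside $|k|=\frac12$, and outside $D_0$.

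**RH problem.** Given $y\in[0,\theta]$ and $t\ge0$, find a $2\times2$ matrix $M(k)$, meromorphic off $\Sigma\cup\Gamma$, such that both $M$ and $M^\sharp$ satisfy the following conditions in the closed upper half-plane.

* **(R1)** $M$ is bounded near each point of $\Sigma\setminus\{0\}$. Off a locally finite subset of $\Sigma$, it has continuous boundary values with $M_+=M_-e^{-ikp\sigma_3}Je^{ikp\sigma_3}$.
* **(R2)** In $D_2\setminus\overline{D_0}$, the product $M\,E^-(-e^{2ik(p-\theta)}R^*)$ extends holomorphically. In the rest of $\mathbb C_+\setminus\Sigma$, $M$ is holomorphic.
* **(R3)** $M=\dfrac{ic}k\begin{pmatrix}\delta&1\\-\delta&-1\end{pmatrix}+O(1)$ as $k\to0$ in each quadrant, for some real $c$.
* **(R4)** $M=Q(q)f^{\sigma_3}+O(k-\frac i2)$ as $k\to\frac i2$, for some $q,f>0$.
* **(R5)** $M\to I$ uniformly on $|k|=(n+\frac12)\pi/\theta$ as the integer $n\to\infty$.

For generic finite-gap data this is the master problem of [1]. Condition (R2) combines its residue conditions with its jumps on the vertical cuts $\Gamma$. Section 5 gives the comparison in detail.

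**Theorem.** *Problem (1) has a unique solution $u$, and the following hold.*

**(a)** *For all $y\in[0,\theta]$ and $t\ge0$, the RH problem has exactly one solution. For finite-gap data, $M\to I$ as $k\to\infty$ without restriction.*

**(b)** *Let $q(y,t)$ and $f(y,t)$ be given by (R4). Then $x(y,t)=y+2\ln f$ maps $[0,\theta]$ increasingly onto an interval of length $L$. With $\hat u(y,t)=u(x(y,t),t)$,*

$$\hat u=2\,\partial_t\ln f,\qquad u_x(x(y,t),t)=q^2\hat u_y,\qquad w(x(y,t),t)=q^4.\tag{7}$$

**(c)** *For generic data, let $m=\lim_{k\to0}M_{11}$ in either quadrant of $\mathbb C_+$. Then*

$$\hat u=4q^2(mc_t-cm_t),\qquad x(y,t)=\int_0^yq^{-2}(\eta,t)\,d\eta+\int_0^t\hat u(0,\tau)\,d\tau.\tag{8}$$

Formulas (8) and the last two formulas of (7) are the reconstruction formulas of [1]. So the theorem contains [1, Proposition 6.1], together with uniqueness and solvability of the RH problem.

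## 3. The flow and its fundamental matrix

Let $X_0$ be the inverse of $x\mapsto\int_0^x\sqrt{w_0}$, and let $h_0=X_0'$. Then $h_0$ is positive, absolutely continuous and $\theta$-periodic, with $h_0(0)=1$ and $\int_0^\theta h_0=L$.

**Lemma 2.** *There are continuous functions $h>0$, $U$, $v$ on $\mathbb R\times[0,\infty)$, $\theta$-periodic in $y$, such that*

$$U_y=hv,\qquad v_y=hU-1/h,\qquad h_t=hv,\qquad h(\cdot,0)=h_0.\tag{9}$$

*Put $X=X_0+\int_0^t(U-1)\,d\tau$. Then $X_y=h$ and $X(y+\theta,t)=X(y,t)+L$. The formula $u(X,t)=U-1$ defines the unique solution of (1), and $u_x(X,t)=v$, $w(X,t)=h^{-2}$.*

*Proof.* For positive, continuous, periodic $h$, the first two equations have exactly one periodic solution:

$$(U\pm v)(y)=\int_0^\infty\exp\Big(-\int_0^sh(y\pm\tau)\,d\tau\Big)\frac{ds}{h(y\pm s)}.$$

Hence $|v|\le U$, and $h\mapsto hv$ is locally Lipschitz in the supremum norm. By Picard's theorem, $h_t=hv$ has a unique maximal positive solution.

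Since $h_t=U_y$ and $(1/h)_t=\frac12(v^2-U^2)_y$, the integrals $\int_0^\theta h=L$ and $\int_0^\theta h^{-1}=:\kappa$ are conserved. Integrating the equation for $v_y$ gives $\int_0^\theta hU=\kappa$. So $\min U\le\kappa/L$ and $\int_0^\theta|U_y|\le\kappa$. Therefore

$$|\partial_t\ln h|\le U\le\kappa+\kappa/L,$$

and the solution is global.

From $h_t=U_y$ we get $X_y=h$, so $(y,t)\mapsto(X,t)$ is a $C^1$ diffeomorphism. By (9), $u_x=v$ and $u_{xx}=U-h^{-2}$. Thus $w=h^{-2}$ and

$$dy=\sqrt w\,dx-u\sqrt w\,dt.$$

The equation in (1) says exactly that this form is closed. At $t=0$ we have $w=w_0$, so $u=u_0$ by periodicity.

Conversely, for any solution of (1), the primitive of this form vanishing at $(0,0)$ is a coordinate $y$. In it, $h=w^{-1/2}$, $U=1+u$ and $v=u_x$ are $\theta$-periodic and satisfy (9). This gives uniqueness. ∎

Since $h=h_0\exp\int_0^tv\,d\tau$, the function $h$ is absolutely continuous in $y$. If $u_0\in C^3$, then $h\in C^1$ and the solution is classical.

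In these variables the Lax pair is

$$
T_y=AT,\quad T_t=BT,\qquad
A=\begin{pmatrix}0&h\\ \frac h4+\frac\lambda h&0\end{pmatrix},\quad
B=\begin{pmatrix}\frac v2&\frac1{2\lambda}\\ \frac1{8\lambda}+\frac U2&-\frac v2\end{pmatrix}.\tag{10}
$$

By (9), $A_t-B_y+[A,B]=0$. Starting from $T(0,0)=I$, solve the $t$-equation on $y=0$ and then the $y$-equation. The matrix $T_t-BT$ solves the $y$-equation and vanishes at $y=0$, so both equations hold everywhere.

The matrix $T$ is holomorphic in $\lambda\ne0$, real for real $\lambda$, and has determinant $1$. The substitution $x=X_0(y)$ shows that $T(\theta,0)=T_0$. Periodicity then gives $T(y+\theta,t)=T(y,t)T_0$.

From now on put

$$q=h^{-1/2},\qquad f=e^{(X-y)/2},\qquad F=C^{-1}q^{\sigma_3}TC.$$

Then $F$ is holomorphic for $k\ne0,\pm\frac i2$, and

$$F(0,0)=I,\qquad \det F=1,\qquad F^\sharp=F,\qquad F(y+\theta,t)=F(y,t)\,\Omega.\tag{11}$$

Equations (10) become

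$$F_y=\Big(-ik\sigma_3+\frac{q_y}q\sigma_1+\frac{i(h^2-1)}{8k}N\Big)F,\tag{12}$$

$$F_t=\Big(\frac{ih(U-1)}{4k}N-\frac{ik}{4\lambda}\big(hN+h^{-1}N^{\mathsf T}\big)\Big)F.\tag{13}$$

**Lemma 3.** *For fixed $y\in\mathbb R$ and $t\ge0$, as $k\to\infty$ with $\operatorname{Im}k\ge0$,*

$$F=e^{-iky\sigma_3}+o\big(e^{|y|\operatorname{Im}k}\big).\tag{14}$$

*Proof.* By (13), $F(0,t)=I+O(1/k)$. Let $\alpha=q_y/q\in L^1_{\rm loc}$, and let $\beta(y)$ be smooth. The substitution $F=(I+\frac\beta{2ik}\sigma_3\sigma_1)Y$ turns (12) into

$$Y_y=(-ik\sigma_3+V)Y,\qquad V=(\alpha-\beta)\sigma_1+O\big((1+|\alpha|)/k\big).$$

Variation of constants and Gronwall's inequality give

$$e^{-|y|\operatorname{Im}k}\,\|Y(y)-e^{-iky\sigma_3}Y(0)\|\le\big(e^{\|V\|_1}-1\big)\|Y(0)\|,$$

with the $L^1$ norm taken between $0$ and $y$. Let $k\to\infty$, and then let $\beta\to\alpha$ in $L^1$. ∎

## 4. Proof of the theorem

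Let $S=\begin{pmatrix}1/a&b\\0&a\end{pmatrix}$. By (3), $(S^\sharp)^{-1}S=J_{\mathbb R}$ and $SE^-(r)=\Omega^{-1}e^{-ik\theta\sigma_3}$. Define

$$K_1=SE^+(G_1)=E^+(R)\,a^{-\sigma_3},\qquad K_2=SE^-(G)=\Omega^{-1}E^-(R^*)\,e^{-ik\theta\sigma_3}.\tag{15}$$

For $j=1,2$, let $K=K_j$ in $D_j\setminus\overline{D_0}$ and $K=K_jH^{-1}$ in $D_j\cap D_0$. Extend $K$ to $\mathbb C_-$ by $K^\sharp=K$. We claim that

$$\boxed{M=F\,K\,e^{ikp\sigma_3}}\tag{16}$$

solves the RH problem. We have $\det M=1$ and $M^\sharp=M$, so it suffices to check (R1)–(R5) for $M$.

### Step 1. Jumps and poles

Since $E^\pm(g)^\sharp=E^\mp(g^*)$, each line in the definition of $J$ reads $J=K_-^{-1}K_+$. As $F$ has no jumps, $M$ has the jumps in (R1). Lemma 1 and its consequences give the required boundary values and bounds, except at $i/2$, which is treated in Step 3.

In $D_2\setminus\overline{D_0}$, (11) and (15) give

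$$M=F(y-\theta,t)\,E^-(R^*)\,e^{ik(p-\theta)\sigma_3}.\tag{17}$$

The product in (R2) is therefore $F(y-\theta,t)e^{ik(p-\theta)\sigma_3}$, which is holomorphic. In the rest of $\mathbb C_+\setminus\Sigma$, $K$ is holomorphic by Lemma 1 and the choice of $D_0$. This proves (R2).

### Step 2. The point $k=0$

By (17),

$$Z:=CM=q^{\sigma_3}T(y-\theta,t)\begin{pmatrix}1+R^*&1\\ik(R^*-1)&ik\end{pmatrix}e^{ik(p-\theta)\sigma_3}.$$

This continues holomorphically to $0$ from each quadrant, and

$$Z=\binom{n_1}{n_2}(\delta,\,1)+O(k),\tag{18}$$

where $(n_1,n_2)^{\mathsf T}$ is the real first column of $q^{\sigma_3}T(y-\theta,t)$ at $\lambda=-\frac14$. Multiplying by $C^{-1}$ gives (R3) with $c=n_2/2$.

### Step 3. The point $k=i/2$

Here $\lambda$ is a local coordinate, and $-ik=\frac12+\lambda+O(\lambda^2)$. Let

$$W=\begin{pmatrix}1&R\\R^*&1\end{pmatrix}=I+O(\lambda).$$

By (4), the columns of $FW$ are Floquet solutions. We first show that

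$$FWe^{ikp\sigma_3}=Q(q)f^{\sigma_3}+O(\lambda).\tag{19}$$

Let $(\psi,\chi)^{\mathsf T}$ be a column of $TCW$, with $s=1$ for the first column and $s=-1$ for the second. It is an eigenvector, with eigenvalue $z^{-s}$, of

$$TT_0T^{-1}=T(y+\theta,t)\,T(y,t)^{-1}.$$

This is a transfer matrix of the $y$-equation alone, so it is entire in $\lambda$. At $\lambda=0$ it equals $\exp\big(L\left(\begin{smallmatrix}0&1\\1/4&0\end{smallmatrix}\right)\big)$, which has simple eigenvalues $e^{sL/2}$ with eigenvectors $(1,s/2)^{\mathsf T}$.

Hence $\mu=\chi/\psi$ is periodic in $y$ and holomorphic at $\lambda=0$. Locally uniformly in $(y,t)$,

$$\mu=\tfrac s2+\lambda\mu_1+O(\lambda^2).$$

The Riccati equation $\mu_y=h(\frac14-\mu^2)+\lambda/h$ gives $\partial_y\mu_1=-sh\mu_1+1/h$. By (9), its only periodic solution is $\mu_1=sU-v$. Now (10) yields

$$
\frac{\psi_y}\psi=h\mu=\frac s2X_y+O(\lambda),\qquad
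\frac{\psi_t}\psi=\frac v2+\frac\mu{2\lambda}=\frac s2X_t-\frac{sik}{2\lambda}+O(\lambda).
$$

Integrating from $(0,0)$, where $\psi=1+O(\lambda)$, gives $\psi e^{sikp}=f^s+O(\lambda)$. Thus $TCWe^{ikp\sigma_3}=Cf^{\sigma_3}+O(\lambda)$, which proves (19).

Now write

$$M=\big(FWe^{ikp\sigma_3}\big)\cdot\big(e^{-ikp\sigma_3}\,W^{-1}K\,e^{ikp\sigma_3}\big).$$

By Lemma 1, $K_1=K_2=H$ at $i/2$, so $W^{-1}K=I+O(\lambda)$. Note that $t\geq 0$ and

$$\operatorname{Re}(ik/\lambda)=\big(\tfrac14-|k|^2\big)\operatorname{Im}k/|\lambda|^2.$$

* In $D_1$, the second columns of $K$ and $W$ are proportional, so $W^{-1}K$ is lower triangular. Its off-diagonal entry is multiplied by $e^{2ikp}$, which is bounded near $i/2$ in $D_1$.
* In $D_2$, the first columns are proportional by (4), so $W^{-1}K$ is upper triangular. Its off-diagonal entry is multiplied by $e^{-2ikp}$, which is bounded near $i/2$ in $D_2$.

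In both cases the second factor of $M$ is $I+O(\lambda)$. This proves (R4), with $q=h^{-1/2}$ and $f=e^{(X-y)/2}$.

### Step 4. The point $k=\infty$

Lemma 3 at $(\theta,0)$ gives $e^{ik\theta}\Omega=\operatorname{diag}(1,e^{2ik\theta})+o(1)$ in $\overline{\mathbb C_+}$. In particular, $a\to1$ and $b\to0$.

On the semicircles in (R5), $|1-e^{2ik\theta}|$ is bounded below. There $e^{ik\theta}\Omega$ has separated eigenvalues $1+o(1)$ and $e^{2ik\theta}+o(1)$, with eigenvectors $(1,o(1))^{\mathsf T}$ and $(o(1),1)^{\mathsf T}$. At the top of the semicircle the first eigenvalue is the larger, so it equals $e^{ik\theta}/z$. By continuity this holds on the whole semicircle. Hence, along these semicircles,

$$R\to0,\qquad R^*\to0,\qquad ze^{-ik\theta}\to1.\tag{20}$$

By (4), (11) and (15), the columns of $M$ in $D_1\setminus\overline{D_0}$ are

$$
a^{-1}e^{ikp}F(y,t)\binom10
\qquad\text{and}\qquad
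a\,(ze^{-ik\theta})\,e^{ik(\theta-p)}F(y-\theta,t)\binom R1.
$$

Since $y\ge0\ge y-\theta$ and $k(p-y)\to0$, (14) and (20) give (R5).

For finite-gap data we show that (20), and hence $M\to I$, holds without restriction. On $\mathbb R$ we have $\Delta=2\cos k\theta+o(1)$, so each maximal interval on which $|\Delta|>2$ is bounded. Its nonzero endpoints are simple zeros of $\Delta^2-4$. Indeed, from a zero of order $j$ there issue $j$ arcs on which $\Delta\in[-2,2]$. They are real by Lemma 1, and only one real direction is available.

There are therefore finitely many such intervals, and $|\Delta|\le2$ for all large real $k$. Where $|\Delta|<2$ we have $z_-=1/\overline{z_+}=z_+$, so $R$ has no jump. By (5), the remaining isolated points are removable. Thus $R$ is holomorphic for large $|k|$.

By (20), $R$ tends to $0$ on the full circles. The maximum principle between consecutive circles gives $R,R^*\to0$ without restriction. Finally, $e^{ik\theta}/z=a-bR^*\to1$ in $\mathbb C_+$, by (4).

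### Step 5. Uniqueness

Let $M'$ be another solution, with constants $c',q',f'$, and put $P=M'M^{-1}$. By (R1), (R2), Morera's theorem and the removability of bounded isolated singularities, $P$ is holomorphic in $\mathbb C\setminus\{0\}$.

Near $0$ in $\mathbb C_+$ we have $M^{-1}=(2ik)^{-1}(\operatorname{adj}Z)\,C$. By (18), $(\delta,1)\operatorname{adj}Z=O(k)$, so (R3) gives $M'\operatorname{adj}Z=O(1)$. Since $C\mathbf e=O(k)$,

$$P=O(1/k),\qquad P\mathbf e=O(1).$$

The same argument for $P^\sharp$ gives these bounds in $\mathbb C_-$. By (R5) and Liouville's theorem, $P=I+P_1/k$ for a constant matrix $P_1$ with $P_1\mathbf e=0$.

By (R4), $P(i/2)=Q(q')(f'/f)^{\sigma_3}Q(q)^{-1}$. Since $Q(q)\mathbf e=q^{-1}\mathbf e$, the identity $P(i/2)\mathbf e=\mathbf e$ becomes

$$q\,(f'/f)^{\sigma_3}\mathbf e=q'\mathbf e.$$

Hence $f'=f$ and $q'=q$. Then $P(i/2)=I$, so $P_1=0$ and $M'=M$. This proves (a).

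### Step 6. Reconstruction

Step 3 gives $y+2\ln f=X$ and $q^{-2}=h$. So (b) and the second formula in (8) follow from Lemma 2.

For generic data $\delta=0$, so $M_{11}=m+O(k)$ and $M_{12}=ic/k+O(1)$. These expansions can be differentiated in $t$, because $Z$ is holomorphic in $k$ and $C^1$ in $t$. Since $K$ does not depend on $t$, (16) gives

$$(F_tF^{-1})_{12}=M_{11}\,\partial_tM_{12}-M_{12}\,\partial_tM_{11}+\frac{ik}\lambda M_{11}M_{12}.$$

Comparing residues at $k=0$ and using (13), we get $h(U-1)/4=mc_t-cm_t$. This is the first formula in (8). ∎

## 5. Comparison with the formulation in [1]

We check that, for generic finite-gap data, the problem above is that of [1, §5.1].

**Spectral functions.** The matrix $\Omega$ is the monodromy matrix of [1], so $a,b,\Delta$ are the same. Eliminating $z$ from (4) gives their quadratic equation

$$-e^{2ik\theta}b^*R^2+(e^{2ik\theta}a^*-a)R+b=0,$$

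whose roots are $R$ and $1/R^*$. With cuts on $\mathbb R\cup i(-\frac12,\frac12)$, they take the root $\mathfrak R$ that vanishes at $\infty$ and the root $\tilde{\mathfrak R}$ that vanishes at $i/2$. By Step 4 and Lemma 1, both equal $R$. So the case $\mathfrak R\ne\tilde{\mathfrak R}$ considered in [1] never occurs.

**Jumps on $\Sigma$.** In their notation it follows that $G_2=G_3=0$, $\tilde G_1=e^{2ik(L-\theta)}G_1$ and $\tilde G=e^{-2ik(L-\theta)}G$. Their jump matrices, including those on the horizontal cuts, are therefore our $J$. In $\mathbb C_-$ they prescribe $J^\sharp$. Taking the $+$ side there to be the mirror image of the $+$ side in $\mathbb C_+$, this is (R1) for $M^\sharp$.

**Vertical cuts and poles.** On $\Gamma\cap\mathbb C_+$, (R2) says that

$$M_+=M_-E^-\big(e^{2ik(p-\theta)}((R^*)_+-(R^*)_-)\big).$$

The poles of $R^*$ in $D_2$ are simple, by (5). At such a pole, (R2) says that the second column $M^{(2)}$ is regular and the first has at most a simple pole, with

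$$\operatorname{Res}M^{(1)}=e^{2ik(p-\theta)}M^{(2)}\operatorname{Res}R^*.$$

These are the conditions of [1], where the poles are called "zeros" in §5.1 but treated as poles in §§5.2–5.3. The residue conditions of [1] in $|k|>\frac12$ are empty, by Lemma 1.

The behaviour at the ends of cuts is left implicit in [1]. At a point $k_0\in\Gamma\cap\mathbb C_+$, (R2) holds for any $M$ that has the jump above and is bounded, or even $o(|k-k_0|^{-1/2})$. The singularity of the product is removable because $R^*=O(|k-k_0|^{-1/2})$.

To see this bound, note that on either side of the cut $R^*$ is meromorphic in $(k-k_0)^{1/2}$. If it is unbounded, then $\mu_-\to ik_0$. With $\psi(0)=1$, (6) gives

$$(|z|^{-2}-1)\operatorname{Im}\mu_-=\operatorname{Im}\lambda\int_0^Lw_0|\psi|^2.$$

Since $|z|\to1$, we get $|\operatorname{Im}\mu_-/\operatorname{Re}k|\to\infty$. So $R^*=o(1/|\operatorname{Re}k|)$, which leaves only the exponent $-\frac12$.

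**Special points.** With $\delta=0$, (R3) and (R4) are the conditions of [1] at $0$ and $i/2$. Near $-i/2$, Step 5 uses only boundedness. Condition (R5) is weaker than their normalization $M\to I$, and by part (a) our solution satisfies the stronger one. So both existence and uniqueness carry over.
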